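\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{maintheorem}{Theorem}

\newcommand{\pf}{{\flushleft{\bf Proof: }}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\di}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\operatorname{Diff}}

\title{First integrals for generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a $C^1$ generic diffeomorphism of a closed connected
$n$-manifold has no nonconstant {\em Lipschitz} first integral.
We also prove, for every $1\leq r\leq\infty$, that a $C^r$ generic
diffeomorphism has no nonconstant $C^1$ first integral.
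This answers a question of Thom for continuously differentiable integrals
of diffeomorphisms. The answer was known for integrals of class $C^n$.
Away from homoclinic tangencies, we exclude $C^1$ generically
all nonconstant continuous first integrals.
\end{abstract}

\section{Introduction}
\label{s-intro}

We study the first integrals of generic diffeomorphisms of closed connected
$n$-manifolds. A first integral is a continuous real function which is
constant along the orbits. An Axiom A diffeomorphism has only constant ones,
because a first integral takes a single value on the stable set of each
basic set.

Thom asked whether the absence of nonconstant first integrals is generic.
Peixoto \cite{Pe67} gave a positive answer for sufficiently smooth integrals
of $C^1$ generic flows, using Pugh's General Density Theorem \cite{Pu67}.
Hurley \cite{Hu86} proved, for each $r$, that a $C^r$ generic diffeomorphism
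has no nonconstant first integral of class $C^n$. The smoothness is needed in
order to apply Sard's Theorem, which fails for less regular functions
\cite{Wh35}. Thus these results say nothing about $C^1$ integrals when
$n\geq 2$. Leguil, Obata and Santiago \cite{LOS21} met the question again in
their study of centralizers of vector fields. They settle it for $C^1$
generic systems with countably many chain recurrence classes, a hypothesis
that fails on some locally generic sets \cite{BD02}.

Here we lower the regularity of the integral from $C^n$ to $C^1$ in every
$C^r$ topology, and to Lipschitz in the $C^1$ topology. No assumption is made
on the dynamics. The level sets of a first
integral are Lyapunov stable in both time directions, and so they are
{\em neutral sets} in the sense of Carballo, Morales and Pacifico
\cite{CMP03}. Our argument for Lipschitz integrals resembles theirs in
combining semicontinuity and a local
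perturbation which connects orbits.
The connections we need differ from theirs, since they may use both forward
and backward iterates.

Let us fix some notation. Throughout, $M$ is a closed connected Riemannian
$n$-manifold with distance $\dist$. For $1\leq r\leq\infty$, $\diff^r(M)$ is
the group of $C^r$ diffeomorphisms of $M$ with the $C^r$ topology. It is
separable and completely metrizable. A subset is {\em residual} if it
contains a countable intersection of dense open sets, and {\em meager} if its
complement is residual. A {\em first integral} of $f$ is a continuous
function $h:M\to\re$ with $h\circ f=h$.

We write $x\dashv y$ if for every $\epsilon>0$ there is an
$\epsilon$-pseudo orbit of $f$, of positive length, from $x$ to $y$.
The {\em chain recurrence classes} are the classes of the relation
``$x\dashv y$ and $y\dashv x$'' on the set $\{x:x\dashv x\}$.
A class $C$ is a {\em quasi-attractor} if $x\in C$ and $x\dashv y$ imply
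$y\in C$. Equivalently, $C$ has a basis of trapping neighborhoods
\cite{Co78}. A class is {\em aperiodic} if it has no periodic points.

\begin{maintheorem}
\label{thA}
The following properties hold.
\begin{enumerate}
\item
For $f$ in a residual subset of $\diff^1(M)$, every Lipschitz first integral
of $f$ is constant.
\item
Let $1\leq r\leq\infty$. For $f$ in a residual subset of $\diff^r(M)$, a
first integral of $f$ is locally constant on each open set where it is of
class $C^1$. In particular, every $C^1$ first integral of $f$ is constant.
\item
For $f$ in a residual subset of $\diff^1(M)$, if $f$ has a nonconstant first
integral, then both $f$ and $f^{-1}$ have uncountably many aperiodic
quasi-attractors.
\end{enumerate}
\end{maintheorem}

The proof of Item (1) applies to more general factors than first integrals.

\begin{clly}
\label{c1}
For $f$ in a residual subset of $\diff^1(M)$ the following holds.
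If $T$ is an isometry of a metric space $Z$ and $\pi:M\to Z$ is a Lipschitz
map with $\pi\circ f=T\circ\pi$, then $\pi$ is constant.
In particular, every Lipschitz eigenfunction of the operator
$h\mapsto h\circ f$ is constant.
\end{clly}

We say that $f$ is {\em away from homoclinic tangencies} if it is not a $C^1$
limit of diffeomorphisms with a homoclinic tangency. Item (3) and a theorem
of J. Yang \cite{Ya07} give the next corollary.

\begin{clly}
\label{c2}
Among the $C^1$ diffeomorphisms away from homoclinic tangencies, those whose
first integrals are all constant form a residual set.
\end{clly}

In Section \ref{s-ns} we study level sets and introduce the zigzag distance.
This is a two-sided relative of Easton's strong chains \cite{Ea78} and of the
barrier functions of Fathi and Pageault \cite{FP15}.
In Section \ref{s-lip} we prove that this distance vanishes generically.
The main tool is Lemma \ref{l-local}, a $C^1$ connecting lemma for zigzags.
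Its proof borrows two known ideas. One is to spread a large deformation along
an orbit on which the derivative is bounded (compare \cite{BCW09}).
The other is to gain displacement along small quadrilaterals, as in the
theory of accessibility \cite{DW03}.
Section \ref{s-diff} deals with differentiable integrals, and uses no closing
or connecting lemma. Its first step, pushing along the integral to obtain a
Lyapunov function, is a classical device (compare \cite{Hu86}).
Theorem \ref{thA} and its corollaries are deduced in Section \ref{s-pr}.

\begin{rk}
We do not settle Thom's question for arbitrary continuous integrals.
For these we have only Items (2) and (3) and Corollary \ref{c2}.
We also do not know whether Item (1) holds for $r\geq 2$.
\end{rk}

\section{Level sets and zigzags}
\label{s-ns}

A compact set $A$ is {\em Lyapunov stable} for $f$ if each neighborhood of
$A$ contains all the forward iterates of some smaller neighborhood.
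A compact invariant set is {\em neutral} if it is the intersection of a
Lyapunov stable set for $f$ with one for $f^{-1}$.
We write $x\prec y$ if every neighborhood of $x$ has a positive iterate
meeting any given neighborhood of $y$.

\begin{lemma}
\label{l-level}
Let $h$ be a first integral of $f$. Then,
\begin{enumerate}
\item
every level set of $h$ is Lyapunov stable for $f$ and for $f^{-1}$, and hence
neutral;
\item
$x\prec y$ implies $h(x)=h(y)$.
\end{enumerate}
\end{lemma}

{\pf}
The sets $\{|h-c|<\epsilon\}$ are invariant and form a basis of neighborhoods
of $h^{-1}(c)$. This gives (1). If $x\prec y$, then $y$ lies in the closure
of each of these neighborhoods for $c=h(x)$. This gives (2).
\qed

\begin{prop}
\label{p-qa}
For $f$ in a residual subset of $\diff^1(M)$, every nonempty level set of a
first integral of $f$ contains a quasi-attractor.
\end{prop}

{\pf}
By Bonatti and Crovisier \cite[Th\'eor\`eme 1.1]{BC04}, there is a residual
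set of $f$ for which the relations $\dashv$ and $\prec$ coincide.
Take such an $f$, a first integral $h$ and a point $x$.
The set $R(x)=\{y:x\dashv y\}$ is compact and nonempty.
By Lemma \ref{l-level}-(2) it lies in the level of $x$.

If $z\in R(y)$ then $R(z)\subset R(y)$. Hence, by compactness and Zorn's
Lemma, the family $\{R(y):y\in R(x)\}$ has a minimal element $C$.
Then $R(z)=C$ for all $z\in C$, which says that $C$ is a quasi-attractor.
\qed

\medskip

A {\em zigzag} of $f$ from $a$ to $b$ consists of points
$a=x_0,x_1,\dots,x_m=b$ and integers $k_0,\dots,k_{m-1}$ of any sign.
Its {\em length} is
$$
\sum_{i=0}^{m-1}\dist\big(f^{k_i}(x_i),f^{k_i}(x_{i+1})\big).
$$
We denote by $\rho_f(a,b)$ the infimum of the lengths of all zigzags from $a$
to $b$, and call it the {\em zigzag distance}.

\begin{lemma}
\label{l-zig}
The zigzag distance has the following properties.
\begin{enumerate}
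\item
It is symmetric, satisfies the triangle inequality, and
$\rho_f\leq\dist$. In particular it is continuous on $M\times M$.
\item
For fixed $a,b$, the function $f\mapsto\rho_f(a,b)$ is upper
semi-continuous.
\item
If $T$ is an isometry of a metric space $(Z,d_Z)$, and $\pi:M\to Z$ is
$L$-Lipschitz with $\pi\circ f=T\circ\pi$, then
$d_Z(\pi(a),\pi(b))\leq L\,\rho_f(a,b)$.
\end{enumerate}
\end{lemma}

{\pf}
Item (1) is clear. The length of a fixed zigzag depends continuously on $f$,
which gives (2). For (3) note that, for all $k\in\ze$,
$$
d_Z(\pi(x),\pi(y))=d_Z\big(\pi(f^kx),\pi(f^ky)\big)\leq L\dist(f^kx,f^ky),
$$
and add these inequalities along a zigzag.
\qed

\section{Lipschitz first integrals}
\label{s-lip}

The goal of this section is the following result.

\begin{thm}
\label{t-zig}
For $f$ in a residual subset of $\diff^1(M)$, the zigzag distance $\rho_f$
vanishes identically.
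\end{thm}

Until the proof of this theorem we assume $n\geq 2$.
By a {\em coordinate ball} we mean an open set $U\subset M$ identified with a
Euclidean ball through a smooth chart defined near its closure.
On $U$ we use the affine structure and the Euclidean norm $|\cdot|$ of the
chart. There is $C_U>0$ with $\dist(x,y)\leq C_U|x-y|$ for $x,y\in U$.

Theorem \ref{t-zig} will follow from Lemma \ref{l-zig}-(2) and the lemma
below.

\begin{lemma}
\label{l-global}
Let $f\in\diff^1(M)$ have countably many periodic points, and let $a,b$ lie
in a coordinate ball. For every neighborhood ${\cal U}$ of $f$ and every
$\eta_0>0$ there is $g\in{\cal U}$ with $\rho_g(a,b)<\eta_0$.
\end{lemma}

We need some preparation. Let $\di$ be the open unit ball of $\re^n$.
A $C^1$ diffeomorphism $\varphi$ of $M$ is {\em $\epsilon$-small} if
$$
\dist(\varphi(y),y)<\epsilon\quad\mbox{and}\quad
\|D\varphi(y)-I\|<\epsilon\quad\mbox{for all }y\in M.
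$$
Here $\epsilon$ is less than the injectivity radius, and tangent spaces are
identified by parallel transport along shortest geodesics.
Given a neighborhood ${\cal U}$ of $f$, there is $\epsilon>0$ such that
$f\circ\varphi\in{\cal U}$ for all $\epsilon$-small $\varphi$.
A product of $\epsilon$-small diffeomorphisms with disjoint supports is
$\epsilon$-small.

We call $x\in M$ {\em typical} for $f$ if it is not periodic and
$$
\liminf_{k\to+\infty}|\det Df^k(x)|<\infty,\qquad
\liminf_{k\to-\infty}|\det Df^k(x)|<\infty.
$$
The integral of $|\det Df^k|$ is the volume of $M$ for every $k$.
So, by Fatou's Lemma, almost every point is typical when $f$ has countably
many periodic points.

The next lemma is elementary, and we prove it in the Appendix.

\begin{lemma}
\label{l-acc}
Let $v^+,v^-\in\re^n$ be unit vectors, $p,q\in\di$ and $\epsilon>0$.
There are a smooth diffeomorphism $\psi$ of $\di$ with compact support and
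$\sup\|D\psi-I\|<\epsilon$, and points $p=y_0,y_1,\dots,y_m=q$ in $\di$,
such that for each $i$
$$
y_{i+1}-y_i\in\re v^-\qquad\mbox{or}\qquad
\psi(y_{i+1})-\psi(y_i)\in\re v^+.
$$
\end{lemma}

We first establish a local form of Lemma \ref{l-global}.

\begin{lemma}
\label{l-local}
Let $x$ be a typical point of $f\in\diff^1(M)$ in a coordinate ball $U$.
Let $p,q\in\di$ and $\epsilon,\eta>0$. There are $N\geq 1$ and $\delta_0>0$
such that, for $0<\delta<\delta_0$ and $B=x+\delta\di\subset U$,
\begin{description}
\item{(a)}
the sets $f^k(B)$, $|k|\leq N$, are pairwise disjoint;
\item{(b)}
there is an $\epsilon$-small $\varphi$, supported in their union $\Delta$,
such that
$$
\rho_g(x+\delta p,x+\delta q)<\eta\delta
$$
for every diffeomorphism $g$ which coincides with $f\circ\varphi$ on
$\Delta$.
\end{description}
\end{lemma}

{\pf}
As $x$ is not periodic, (a) holds for any $N$ once $\delta$ is small.

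Put $\Lambda(y)=x+\delta y$ and $A_k=Df^k(x):\re^n\to T_{f^k(x)}M$.
For fixed $k$ and $y,y'\in\di$ we have
\begin{equation}
\label{e-lin}
\lim_{\delta\to0}\frac1\delta\,
\dist\big(f^k\Lambda(y),f^k\Lambda(y')\big)=\|A_k(y-y')\|.
\end{equation}

We shall choose $N$, and smooth diffeomorphisms $\psi_k$ of $\di$ with
compact support, $|k|\leq N$, independent of $\delta$ and such that
\begin{equation}
\label{e-small}
\sup_{y\in\di}\|A_k(D\psi_k(y)-I)A_k^{-1}\|<\epsilon.
\end{equation}
Those $\psi_k$ which are not specified will be the identity. We then define
$$
\varphi=f^k\circ\Lambda\circ\psi_k\circ\Lambda^{-1}\circ f^{-k}
\quad\mbox{on }f^k(B),\quad |k|\leq N,
$$
and $\varphi=\mathrm{id}$ elsewhere. The derivative of $\varphi$ at
$f^k\Lambda(y)$ tends to $A_kD\psi_k(y)A_k^{-1}$ as $\delta\to0$, uniformly
in $y$. Hence $\varphi$ is $\epsilon$-small for small $\delta$.
If $g=f\circ\varphi$ on $\Delta$ then, on $\di$ and for $1\leq k\leq N$,
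\begin{equation}
\label{e-iter}
\begin{array}{rcl}
g^k\circ\Lambda&=&f^k\circ\Lambda\circ\psi_{k-1}\circ\dots\circ\psi_0,\\[2pt]
g^{-k}\circ\Lambda&=&f^{-k}\circ\Lambda\circ
\psi_{-k}^{-1}\circ\dots\circ\psi_{-1}^{-1}.
\end{array}
\end{equation}

There are two cases.

\medskip
\noindent{\em Case 1. For some $C\geq1$ the set
$J=\{k\in\ze:\|A_k\|\leq C,\ \|A_k^{-1}\|\leq C\}$ is infinite.}

Take a smooth vector field with compact support in $\di$, equal to $-y$ on a
concentric ball containing $p$ and $q$. A large time map $\Psi$ of its flow
satisfies $|\Psi(p)-\Psi(q)|<\eta/C$. For large $m$, this map is the $m$-th
iterate of a small time map $\psi$ with
$\sup\|D\psi^{\pm1}-I\|<\epsilon/C^2$.

If $J$ is unbounded above, choose $0<k_1<\dots<k_m<N$, all in $J$, and set
$\psi_{k_j}=\psi$. Then (\ref{e-small}) holds, and
$g^N\circ\Lambda=f^N\circ\Lambda\circ\Psi$ by (\ref{e-iter}).
By (\ref{e-lin}),
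$$
\dist\big(g^N\Lambda(p),g^N\Lambda(q)\big)<\eta\delta
$$
for small $\delta$. This is a zigzag with a single step.

If $J$ is unbounded below, choose $-N<k_1<\dots<k_m<0$, all in $J$, and set
$\psi_{k_j}=\psi^{-1}$. Now
$g^{-N}\circ\Lambda=f^{-N}\circ\Lambda\circ\Psi$, and we conclude in the same
way.

\medskip
\noindent{\em Case 2. There is no such $C$.}

As $x$ is typical, there are sequences $k_j^+\to+\infty$ and
$k_j^-\to-\infty$ along which $|\det A_k|$ is bounded. We have
$$
\|A_k\|\leq|\det A_k|\cdot\|A_k^{-1}\|^{n-1},
$$
where the determinant is taken with respect to the norms used.
Since we are not in Case 1, $\|A_k^{-1}\|$ tends to infinity along both
sequences. So there are unit vectors $v_j^\pm\in\re^n$ with
$$
\|A_{k_j^\pm}v_j^\pm\|\to0 .
$$
Passing to subsequences, we may assume $v_j^\pm\to v^\pm$.

Apply Lemma \ref{l-acc} to $v^\pm,p,q$, with a constant so small that
$\psi_0=\psi$ satisfies (\ref{e-small}). Let $y_0,\dots,y_m$ be the resulting
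points. They do not depend on $j$. Take $N=\max(k_j^+,-k_j^-)$, for a large
$j$ to be chosen below. By (\ref{e-iter}),
$$
g^k\circ\Lambda=f^k\circ\Lambda\circ\psi,\qquad
g^{-k}\circ\Lambda=f^{-k}\circ\Lambda\qquad(1\leq k\leq N).
$$
We replace each step from $y_i$ to $y_{i+1}$ by two steps of a zigzag.

Suppose that $y_{i+1}-y_i=tv^-$. Put $z_i=y_i+tv_j^-$, which lies in $\di$
for large $j$. Go from $\Lambda(y_i)$ to $\Lambda(z_i)$ with the integer
$k_j^-$, and from $\Lambda(z_i)$ to $\Lambda(y_{i+1})$ with the integer $0$.
By (\ref{e-lin}), the length of these two steps divided by $\delta$ tends,
as $\delta\to0$, to
\begin{equation}
\label{e-cost}
|t|\,\|A_{k_j^-}v_j^-\|+\|A_0(z_i-y_{i+1})\|.
\end{equation}

Otherwise $\psi(y_{i+1})-\psi(y_i)=tv^+$. Put
$z_i=\psi^{-1}(\psi(y_i)+tv_j^+)$ and use the integers $k_j^+$ and $0$.
We obtain the same expression with $+$ in place of $-$.

In both situations $z_i\to y_{i+1}$ as $j\to\infty$, so that (\ref{e-cost})
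tends to $0$. Fix $j$ such that the sum of these $m$ expressions is less than
$\eta$. For small $\delta$ we get a zigzag of $g$ from $\Lambda(p)$ to
$\Lambda(q)$ of length less than $\eta\delta$.
\qed

{\flushleft{\bf Proof of Lemma \ref{l-global}: }}
Let $U$ be a coordinate ball containing $a$ and $b$. Choose $\epsilon$ such
that $f\circ\varphi\in{\cal U}$ for every $\epsilon$-small $\varphi$, and fix
$0<\eta<1$.

\begin{claim}
\label{cl-seg}
For almost every $(a',b')\in U\times U$, almost every point $x$ of the
segment $\alpha=[a',b']$ is typical and satisfies $f^k(x)\notin\alpha$ for
all $k\neq0$.
\end{claim}

{\pf}
Fix $t\in(0,1)$. The map $(a',b')\mapsto(x,w)=((1-t)a'+tb',\,b'-a')$ is a
linear isomorphism. Almost every $x$ is typical. For such an $x$ and for
$k\neq0$, the condition $f^k(x)\in\alpha$ forces $w$ to be parallel to the
nonzero vector $f^k(x)-x$. As $n\geq2$, this excludes a null set of vectors
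$w$. The claim follows from Fubini's Theorem.
\qed

\medskip

Choose such a segment with $a'\neq b'$, $|a-a'|<\eta$ and $|b-b'|<\eta$.
Let $\ell$ be its Euclidean length and $v$ its unit direction.
Apply Lemma \ref{l-local} at each typical point $x\in\alpha$, with
$$
p=-(1-\eta)v,\qquad q=(1-\eta)v .
$$
This gives numbers $N(x)$ and $\delta_0(x)$. Fix $N$ so large that the set
$\alpha_N$ of typical points of $\alpha$ with $N(x)\leq N$ has outer length
greater than $\ell-\eta$.

The set of $x\in\alpha$ with $f^k(x)\in\alpha$ for some $0<|k|\leq2N$ is
closed, and it is null by Claim \ref{cl-seg}. Remove from $\alpha$ a
relatively open neighborhood of this set, of length less than $\eta$.
We are left with a compact set $\alpha'$ disjoint from $f^k(\alpha')$ for
$0<|k|\leq2N$. So $\alpha'$ has a neighborhood $O$ in $M$ whose iterates
$f^k(O)$, $|k|\leq N$, are pairwise disjoint.

The set $\alpha_N\cap\alpha'$ has outer length greater than $\ell-2\eta$.
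By Vitali's Covering Theorem there are finitely many pairwise disjoint
intervals
$$
[x_i-\delta_iv,\;x_i+\delta_iv]\subset\alpha,\qquad
x_i\in\alpha_N\cap\alpha',\quad\delta_i<\delta_0(x_i),
$$
of total length greater than $\ell-3\eta$, such that each ball
$B_i=x_i+\delta_i\di$ lies in $O$. These balls are pairwise disjoint, since
their centers lie on a line and their diameters along it are disjoint.
Hence all the sets $f^k(B_i)$, $|k|\leq N$, are pairwise disjoint.

Let $\varphi_i$ be given by Lemma \ref{l-local} for $B_i$, and let $\varphi$
be the product of the $\varphi_i$. Then $g=f\circ\varphi\in{\cal U}$, and for
every $i$
$$
\rho_g(x_i+\delta_ip,\;x_i+\delta_iq)<\eta\delta_i .
$$
The complement in $\alpha$ of the segments $[x_i+\delta_ip,x_i+\delta_iq]$
has length less than $3\eta+\eta\ell$. On each of its components we use
$\rho_g\leq\dist$. As $\sum\delta_i\leq\ell$, we obtain
$$
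\rho_g(a,b)\leq\eta\ell+C_U(5\eta+\eta\ell).
$$
Since $\ell$ is at most the Euclidean diameter of $U$, this is less than
$\eta_0$ for small $\eta$.
\qed

{\flushleft{\bf Proof of Theorem \ref{t-zig}: }}
Suppose $n\geq2$. Cover $M$ by finitely many coordinate balls, and choose a
countable dense subset of each one. Let $a,b$ belong to one of these subsets,
and let $j\geq1$. The set
$$
\{f\in\diff^1(M):\rho_f(a,b)<1/j\}
$$
is open by Lemma \ref{l-zig}-(2). It is dense by Lemma \ref{l-global}, because
Kupka--Smale diffeomorphisms are dense and have countably many periodic
points. Let $f$ belong to all these sets. By continuity $\rho_f$ vanishes on
$U\times U$ for each ball $U$ of the cover. As $M$ is connected, the triangle
inequality gives $\rho_f=0$.

If $n=1$, take $f$ in the dense open set of Morse--Smale diffeomorphisms.
Two points in the same component of the complement of the periodic points
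have asymptotic forward orbits. So $\rho_f$ vanishes on each of these
finitely many intervals, and hence everywhere.
\qed

\section{Differentiable first integrals}
\label{s-diff}

In this section $1\leq r\leq\infty$ is fixed. We also fix a countable basis
${\cal B}$ of the topology of $M$ formed by coordinate balls.
Let $B\in{\cal B}$, and let $\xi$ be a vector field on $B$ which is constant,
with rational entries, in the coordinates of $B$.
We denote by ${\cal S}(B,\xi)$ the set of $f\in\diff^r(M)$ having a first
integral $h$ which is $C^1$ on $B$ and satisfies $dh(\xi)>0$ on $B$.

\begin{thm}
\label{t-diff}
Each set ${\cal S}(B,\xi)$ is meager in $\diff^r(M)$.
\end{thm}

An open set $D$ is {\em wandering} for $g$ if $g^k(D)\cap D=\emptyset$ for all
$k\neq0$. For $D_0\in{\cal B}$ we denote by ${\cal G}(D_0)$ the closed
subgroup of $\diff^r(M)$ formed by the diffeomorphisms equal to the identity
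outside $D_0$. The theorem rests on two lemmas.

\begin{lemma}
\label{l-push}
Suppose that ${\cal S}(B,\xi)$ is residual in a nonempty open set ${\cal U}$.
Then there are $D\in{\cal B}$, $D\subset B$, and a nonempty open set
${\cal V}\subset{\cal U}$ such that $D$ is wandering for every
$g\in{\cal V}$.
\end{lemma}

\begin{lemma}
\label{l-glue}
Let $D\in{\cal B}$ be wandering for $g\in\diff^r(M)$. Then there is
$D_0\in{\cal B}$, with closure in $D$, such that the following holds for
$\varphi$ in a dense open subset of ${\cal G}(D_0)$: every first integral of
$\varphi\circ g$ which is $C^1$ on $D$ has a critical point in $D$.
\end{lemma}

{\flushleft{\bf Proof of Lemma \ref{l-push}: }}
Take a smooth function $\chi\geq0$ with compact support in $B$, and a point
$x$ with $\chi(x)>0$. Let $\theta$ be the time $t$ map of $\chi\xi$, where
$t>0$ is so small that ${\cal U}'={\cal U}\cap\theta{\cal U}$ is nonempty.
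Here $\theta{\cal U}=\{\theta\circ f:f\in{\cal U}\}$.

Let $f\in{\cal S}(B,\xi)$, let $h$ be the corresponding integral, and put
$g=\theta\circ f$. Since $h\circ\theta\geq h$, we have $h\circ g\geq h$.
Moreover
$$
h(g^{-1}(x))=h(\theta^{-1}(x))<h(x).
$$
So there are $c\in\re$ and $D\in{\cal B}$, $x\in D\subset B$, with $h>c$ on
$D$ and $h<c$ on $g^{-1}(D)$. As $h$ does not decrease along the orbits of
$g$, we get $h<c$ on $g^{-k}(D)$ for all $k\geq1$. Thus $D$ is wandering for
$g$.

For each $D$, the set ${\cal W}(D)$ of diffeomorphisms for which $D$ is
wandering is closed. We have shown that the countably many sets ${\cal W}(D)$,
$D\subset B$, cover $\theta{\cal S}(B,\xi)$, which is residual in
${\cal U}'$. By Baire's Theorem one of them contains a nonempty open subset
${\cal V}$ of ${\cal U}'$.
\qed

{\flushleft{\bf Proof of Lemma \ref{l-glue}: }}
Let ${\cal A}^+$ be the vector space of continuous functions $h:M\to\re$
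which are $C^1$ on $D$ and satisfy $h\circ g^k=h$ on $D$ for all $k\geq0$.
Define ${\cal A}^-$ in the same way with $k\leq0$.

Let $\varphi$ be a diffeomorphism equal to the identity outside $D$.
As $D$ is wandering, on $D$ we have
$$
(\varphi\circ g)^k=g^k,\qquad
(\varphi\circ g)^{-k}=g^{-k}\circ\varphi^{-1}\qquad(k\geq1).
$$
Also $\varphi$ is the identity on $g^{-k}(D)$ for $k\geq 1$. Therefore every
first integral $h$ of $\varphi\circ g$ which is $C^1$ on $D$ satisfies
\begin{equation}
\label{e-pm}
h\in{\cal A}^+\qquad\mbox{and}\qquad h\circ\varphi\in{\cal A}^-.
\end{equation}
For $x\in D$ set $E^\pm(x)=\{dh(x):h\in{\cal A}^\pm\}\subset T_x^*M$.

\begin{claim}
\label{cl-rank}
$\dim E^\pm(x)<n$ for every $x\in D$.
\end{claim}

{\pf}
Suppose that $\dim E^+(x)=n$. The other sign is treated in the same way.
There is $F:M\to\re^n$, with coordinates in ${\cal A}^+$, which maps a closed
ball $D'\subset D$ centered at $x$ diffeomorphically onto its image.
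Choose $\sigma>0$ such that $F(\partial D')$ is at distance greater than
$2\sigma$ from $F(x)$. Choose a smooth $\tilde F:M\to\re^n$ with
$|\tilde F-F|<\sigma$ on $M$.

For $k\geq0$ we have $|\tilde F\circ g^k-F|<\sigma$ on $D'$. By degree theory,
$\tilde F(g^k(D'))$ contains the ball of radius $\sigma$ centered at $F(x)$.
The Jacobian of $\tilde F$ is bounded, so the volumes of the sets $g^k(D')$
are bounded away from zero. This is impossible, because these sets are
pairwise disjoint.
\qed

\medskip

The functions $\dim E^\pm$ are lower semi-continuous and take finitely many
values. Hence both are constant on some nonempty open set $D_1\subset D$.
Let $s<n$ be the value of $\dim E^+$ there. If $s=0$, the lemma follows from
(\ref{e-pm}) with any $D_0$ whose closure lies in $D_1$. So assume $s\geq1$.

Shrinking $D_1$, we may arrange the following two properties.
\begin{description}
\item{(a)}
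There is a $C^1$ submersion $H:D_1\to\re^s$ with connected fibers such that
each $h\in{\cal A}^+$ has the form $u\circ H$ on $D_1$, with $u$ of class
$C^1$.
\item{(b)}
There is a continuous vector field $v$ on $D_1$, without zeros, such that
$dh(v)=0$ on $D_1$ for all $h\in{\cal A}^-$.
\end{description}
For (a), take as coordinates of $H$ functions of ${\cal A}^+$ whose
differentials form a basis of $E^+$ at some point of $D_1$. They form a basis
at nearby points too. Complete them to a $C^1$ chart onto a cube.
In this chart every $h\in{\cal A}^+$ depends only on the first $s$
coordinates. For (b), note that $E^-$ is locally spanned by fewer than $n$
continuous independent covector fields, by Claim \ref{cl-rank}.

Choose $D_0\in{\cal B}$ with closure in $D_1$. The fibers of $H$ have positive
dimension, so there are distinct points $x_1,\dots,x_s\in D_0$ in the same
fiber $H^{-1}(z)$. For $\varphi\in{\cal G}(D_0)$ put
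$$
w_i(\varphi)=DH(x_i)\,(\varphi_*v)(x_i)\in\re^s,\qquad 1\leq i\leq s.
$$
These vectors depend continuously on $\varphi$. Hence the set ${\cal O}$ of
$\varphi$ for which they form a basis of $\re^s$ is open.

It is also dense. Indeed, there are diffeomorphisms $\theta\in{\cal G}(D_0)$,
arbitrarily close to the identity, which fix each $x_i$ and whose derivatives
at these points are any prescribed linear maps sufficiently close to $I$.
We have
$$
w_i(\theta\circ\varphi)=DH(x_i)\,D\theta(x_i)\,(\varphi_*v)(x_i).
$$
As $DH(x_i)$ is onto and $(\varphi_*v)(x_i)\neq0$, these vectors range
independently over neighborhoods of the vectors $w_i(\varphi)$.

Now let $\varphi\in{\cal O}$, and let $h$ be a first integral of
$\varphi\circ g$ which is $C^1$ on $D$. By (\ref{e-pm}) and (a), $h=u\circ H$
on $D_1$. By (\ref{e-pm}) and (b), $dh(\varphi_*v)=0$ on $D_1$.
Evaluating at $x_i$ gives $du(z)\,w_i(\varphi)=0$ for all $i$.
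So $du(z)=0$, and $x_1$ is a critical point of $h$.
\qed

{\flushleft{\bf Proof of Theorem \ref{t-diff}: }}
Write ${\cal S}={\cal S}(B,\xi)$. This set is the projection of a Borel subset
of the Polish space $\diff^r(M)\times C^0(M)\times C^1(B)$, namely of the set
of triples $(f,h,h|_B)$ with $h\circ f=h$ and $dh(\xi)>0$ on $B$.
So it is analytic, and it has the Baire property
\cite[Theorem 21.6]{Ke95}. If it is not meager, it is residual in some
nonempty open set ${\cal U}$. Let $D$ and ${\cal V}$ be given by
Lemma \ref{l-push}.

For each $D_0\in{\cal B}$, the map $(\varphi,g)\mapsto\varphi\circ g$ from
${\cal G}(D_0)\times\diff^r(M)$ to $\diff^r(M)$ is continuous and open.
So the preimage of the meager set ${\cal U}\setminus{\cal S}$ is meager.
By the Kuratowski--Ulam Theorem \cite[Theorem 8.41]{Ke95}, the set
$$
\{\varphi\in{\cal G}(D_0):\varphi\circ g\in{\cal U}\setminus{\cal S}\}
$$
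is meager in ${\cal G}(D_0)$ for all $g$ in a residual set.
As ${\cal B}$ is countable, we can choose $g\in{\cal V}$ with this property
for every $D_0\in{\cal B}$.

Let $D_0$ be given by Lemma \ref{l-glue} for $g$ and $D$. We have
$\varphi\circ g\in{\cal U}$ for all $\varphi$ near the identity.
So $\varphi\circ g\in{\cal S}$ for a residual set of $\varphi$ in a
neighborhood of the identity in ${\cal G}(D_0)$. Some such $\varphi$ satisfies
the conclusion of Lemma \ref{l-glue}. But then the integral given by the
definition of ${\cal S}$ has a critical point in $D\subset B$, a
contradiction.
\qed

\section{Proof of Theorem \ref{thA} and its corollaries}
\label{s-pr}

{\flushleft{\bf Proof of Theorem \ref{thA}: }}
Item (1) follows from Theorem \ref{t-zig} and Lemma \ref{l-zig}-(3), with
$T$ the identity of $\re$.

For Item (2), suppose that a first integral of $f$ is $C^1$ on an open set and
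is not locally constant there. Its differential is nonzero at some point, and
so $f\in{\cal S}(B,\xi)$ for some pair $(B,\xi)$. There are countably many
pairs. By Theorem \ref{t-diff}, such $f$ form a meager set. The last assertion
of Item (2) holds because $M$ is connected.

For Item (3), let $f$ be Kupka--Smale and such that both $f$ and $f^{-1}$
satisfy Proposition \ref{p-qa}. A nonconstant first integral has uncountably
many nonempty level sets. Each of them contains a quasi-attractor of $f$ and
one of $f^{-1}$. Only countably many of them contain a periodic point.
\qed

{\flushleft{\bf Proof of Corollary \ref{c1}: }}
The first assertion follows from Theorem \ref{t-zig} and
Lemma \ref{l-zig}-(3). If $h:M\to\mathbb{C}$ is a nonzero Lipschitz function
with $h\circ f=\lambda h$, then $|\lambda|=1$ because $\max|h\circ f|=\max|h|$.
So multiplication by $\lambda$ is an isometry of $\mathbb{C}$, and the first
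assertion applies.
\qed

{\flushleft{\bf Proof of Corollary \ref{c2}: }}
By \cite[Theorem 2]{Ya07}, for a residual set of $C^1$ diffeomorphisms away
from homoclinic tangencies every quasi-attractor is a homoclinic class.
In particular none is aperiodic. Now apply Theorem \ref{thA}-(3).
\qed

\section{Appendix}

Here we prove Lemma \ref{l-acc}. Recall that $n\geq2$.

{\flushleft{\bf Proof of Lemma \ref{l-acc}: }}
Let $\di'$ be a concentric open ball containing $p$ and $q$, with closure in
$\di$. Choose a linear map $R$ close to $I$ such that $R^{-1}v^+$ is not
parallel to $v^-$. Take linear coordinates
$(s,t,z)\in\re\times\re\times\re^{n-2}$ in which $v^-=\partial_s$ and
$R^{-1}v^+=\partial_t$. For a small $\kappa>0$ put
$$
\gamma(s)=(s,s^2,\dots,s^{n-2}),\qquad
\Phi(s,t,z)=(s,\;t,\;z+\kappa t\gamma(s)).
$$
When $n=2$ there is no coordinate $z$ and $\Phi$ is the identity.
Fix in advance a smooth function $\chi$ with compact support in $\di$ and
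equal to $1$ on $\di'$. Define
$$
\psi=\mathrm{id}+\chi\cdot(R\circ\Phi-\mathrm{id}).
$$
If we choose first $R$ close enough to $I$, and then $\kappa$ small enough,
$\psi$ is a diffeomorphism of $\di$ with $\sup\|D\psi-I\|<\epsilon$.

Consider the following moves between points of $\di'$:
$$
(s,t,z)\longrightarrow(s',t,z),\qquad
(s,t,z)\longrightarrow(s,\;t+\tau,\;z-\kappa\tau\gamma(s)).
$$
The first one is parallel to $v^-$. For the second one, the images of the two
points by $\Phi$ differ by $\tau\partial_t$, so their images by $\psi$ differ
by $\tau v^+$. Thus both moves are allowed in the lemma, and both are
reversible. Call two points of $\di'$ equivalent if they are joined by
finitely many moves within $\di'$. Since $\di'$ is connected, it suffices to
show that the equivalence classes are open.

Start at $(s_0,t_0,z_0)\in\di'$. Change the first coordinate to $s$, then add
$\tau$ to the second one by a move of the second kind. Return the first
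coordinate to $s_0$, and finally return the second one to $t_0$.
These four moves end at
$$
\big(s_0,\;t_0,\;z_0-\kappa\tau(\gamma(s)-\gamma(s_0))\big).
$$
The monomials $1,s,\dots,s^{n-2}$ are linearly independent on every interval.
So there are $s_1,\dots,s_{n-2}$, as close to $s_0$ as we wish, for which the
vectors $\gamma(s_i)-\gamma(s_0)$ form a basis of $\re^{n-2}$.
Performing the four moves for each $s_i$, with small $\tau_i$, we stay in
$\di'$ and reach every point $(s_0,t_0,z)$ with $z$ near $z_0$.
One more move of each kind then reaches every point near $(s_0,t_0,z_0)$.
Hence the classes are open, and $p$ is equivalent to $q$.
\qed

\end{document}
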